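\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ubb}{\mathbb U}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\cI}{\mathcal I}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Log-concavity for large melonic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi, Marcolli and Qaisar conjectured that the Grothendieck class of a melonic graph is log-concave as a polynomial in the class of $\mathcal M_{0,4}$. We prove this for all but finitely many melonic graphs, with a lower bound of the optimal order on the log-concavity ratios. The proof combines a local limit theorem, uniform over all series-parallel networks, with the theory of Lorentzian polynomials.
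\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove that the log-concavity conjecture for melonic graphs has at most finitely many exceptions. No restriction is placed on the valences or on the shape of the graph.

\subsection{Melonic graphs and their classes}
For a connected graph $G$ with $N$ edges, let $\Psi_G$ be the sum, over the spanning trees, of the product of the variables $t_e$ of the edges outside the tree. The \emph{Grothendieck class} of $G$ is
\[
\Ubb(G)=[\mathbb A^N\smallsetminus\{\Psi_G=0\}]\in K_0(\mathrm{Var}_{\mathbb Q}).
\]
A \emph{banana} is a set of parallel edges. A graph is \emph{melonic} if it arises from one edge by repeatedly replacing an edge with a string of bananas. Aluffi, Marcolli and Qaisar \cite{AMQ} proved that in this case
\[
\Ubb(G)=u_0+u_1\Sbb+\dots+u_N\Sbb^N,\qquad \Sbb=[\mathcal M_{0,4}]=\mathbb L-2,
\]
with nonnegative integers $u_k$. They conjectured that $u_k^2\ge u_{k-1}u_{k+1}$, and checked this for $N\le13$.

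The closest later work known to us is that of Chen \cite{Ch}. She proved the conjecture for bananas and for clasped necklaces, using closed formulas for their classes. She also showed that bananas with an odd number $N\ge5$ of edges are not ultra-log-concave.

\subsection{Log-concavity for large graphs}

\begin{thm}\label{thm:main}
There are absolute constants $N_0$ and $\kappa>0$ such that, for every melonic graph with $N\ge N_0$ edges, all the $u_k$ are positive and
\[
u_k^2\ \ge\ \Big(1+\frac{\kappa N}{k(N-k)}\Big)\,u_{k-1}u_{k+1}\qquad(0<k<N).
\]
\end{thm}

The order $N/(k(N-k))$ is optimal, by Proposition~\ref{prop:bulk}. The theorem falls short of the full conjecture. The proof uses compactness and gives no value for $N_0$, so a finite set of graphs remains undecided.

The passage from a local limit theorem to log-concavity is classical \cite{OR}; see \cite{CK} for a recent application to moduli spaces. Here the limit theorem must hold uniformly over all recursive constructions. We obtain it from a bound on influences in the spirit of Boppana's bound for read-once formulas \cite{Bo}. For the extreme coefficients we use the theory of Br\"and\'en and Huh \cite{BH}.

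\subsection{Summary of the paper}
In \S\ref{sec:net} we describe melonic graphs as networks. In \S\ref{sec:classes} we give a recursion for their classes and split Theorem~\ref{thm:main} into three propositions. We then replace $\Sbb$ by a real variable $S$. The estimates of \S\ref{sec:I} concern $S>0$, and those of \S\ref{sec:II} concern $S=0$. The three propositions are proved in \S\ref{sec:proofs}. Throughout, $C$ denotes a positive absolute constant that may change from line to line.

\section{Melonic graphs as networks}\label{sec:net}

\subsection{Networks}
A \emph{network} is a graph with two terminals which is a single edge, or the series or parallel connection of two networks. Every melonic graph is a network, and we prove Theorem~\ref{thm:main} for all networks. Since $\Ubb$ is multiplicative over blocks, the theorem then also covers graphs obtained by joining networks at single vertices, such as loopless melon-tadpole graphs.

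\subsection{Networks and binary trees}
A network is described by a rooted binary tree with $N$ leaves (the edges) and $N-1$ \emph{nodes}, each marked series or parallel. We write $G_v$ for the subnetwork below $v$, and $r$ for the number of series nodes. The \emph{sides} of an upward path in the tree are the subnetworks attached at its nodes.

Consecutive connections of the same kind may be regrouped without changing any of the classes considered below. After regrouping, the edges form at most $2r+1$ bananas, each of which is a subtree. Indeed, each maximal parallel connection, and each edge belonging to none, is the root or a child of a series node.

\section{Grothendieck classes of networks}\label{sec:classes}

\subsection{Recursion formulas}
Let $\Phi_G$ be the polynomial $\Psi$ of the graph obtained by identifying the terminals. The \emph{vector} of $G$ is $p=(a,c,b)$, where
\[
a=[\Psi\ne0,\ \Phi=0],\qquad c=[\Phi=\Psi\neq0],\qquad b=[\Psi=0,\ \Phi\ne0].
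\]
Write $S$ for $\Sbb$, and put $T=S+1$, $q=S+2$, $\epsilon=1/q$, $\tau=T/q$. Put
\begin{gather*}
U=a+Tc,\qquad V=b+Tc,\qquad X=a+b+Sc,\\
Y=a-c,\qquad Z=b-c,\qquad M=a+Tc+b.
\end{gather*}
At a node, the indices $1,2$ refer to the children.

\begin{lemma}
We have $\Ubb(G)=U$. An edge has vector $(1,1,0)$. At a series node,
\begin{equation}\label{eq:rec}
a=a_1a_2+Tc_1c_2,\quad c=a_1c_2+c_1a_2+Sc_1c_2,\quad b=b_1U_2+U_1b_2 .
\end{equation}
At a parallel node the same formulas hold after exchanging $a,U,Y$ with $b,V,Z$.
\end{lemma}

\begin{proof}
In series, $(\Psi,\Phi)=(\Psi_1\Psi_2,\ \Phi_1\Psi_2+\Psi_1\Phi_2)$. In parallel, $\Psi$ and $\Phi$ exchange roles. The function $\Phi/\Psi$ is homogeneous of degree one, so it is the projection of a product fibration $\{\Phi\Psi\ne0\}\to\mathbb G_m$ whose fiber has class $c$. In series these functions add. The equations $z_1+z_2=0$ and $z_1+z_2=1$ in $\mathbb G_m^2$ have classes $T$ and $S$, and \eqref{eq:rec} follows.
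\end{proof}

Reductions of this kind go back at least to Stembridge \cite{Ste}. For a banana with $m$ edges we obtain
\begin{equation}\label{eq:banana}
p=(mT^{m-1},f_m,Tf_{m-1}),\qquad f_m=(T^m-(-1)^m)/q,
\end{equation}
in agreement with \cite{AM}. Formula \eqref{eq:rec} also gives
\begin{equation}\label{eq:YZ}
Y=Y_1Y_2,\quad c=Y_1c_2+c_1Y_2+qc_1c_2,\quad Z=Z_1U_2+U_1Z_2+qc_1c_2 .
\end{equation}
Since $U=Y+qc$, induction shows that $Y/q$, $c$ and $b$ lie in $q^r\mathbb N[S]$. Hence so does $U$.

\subsection{Contexts and coordinates}
From now on $S\ge0$ is real. A \emph{context} is a nonzero nonnegative combination of the linear forms $U,V,X$. For example, $M=(U+V+TX)/q$ is a context. At a series node,
\begin{equation}\label{eq:ctx}
\begin{gathered}
U=U_2U_1,\qquad V=a_2V_1+Tc_2X_1+b_2U_1,\\
X=c_2V_1+(a_2+Sc_2)X_1+b_2U_1 .
\end{gathered}
\end{equation}
Thus a context at the root induces a context at every point of the tree.

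We will use the quadratic form of signature $(1,2)$
\[
Q=M^2-a^2-b^2-Tc^2=2Ub+\tau(U^2-Y^2)=2UV-qTc^2 ,
\]
which is symmetric in $a$ and $b$. A nonnegative vector is \emph{admissible} if $a\ge c$ and $UV>0$. Both operations preserve admissibility, and admissible vectors satisfy $UV\le Q\le 2UV$.

At a series node we normalize all three vectors so that $U=1$, and write
\[
x=b,\quad y=Y,\quad \pi=a=\epsilon+\tau y,\quad g=1-\pi,\quad d=\tau(1-y^2).
\]
Then $|y|\le 1$, and
\begin{equation}\label{eq:coord}
\begin{gathered}
x=x_1+x_2,\qquad y=y_1y_2,\qquad Q=2x+d=Q_1+Q_2-d_1d_2/\tau\ge Q_i,\\
\pi g\le d\le 2g,\qquad V=x+g\ge Q/2,\qquad X=x+\tau+\epsilon y\ge Q/2 .
\end{gathered}
\end{equation}
Admissible vectors also satisfy $x+g\le Q$. At a parallel node we use the exchanged coordinates, and the same formulas hold. We therefore treat only series nodes unless the two cases differ.

\subsection{Positivity and log-concavity}
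The following statements hold along any sequence of networks with $N\to\infty$. In each, the three coefficients involved are eventually positive.

\begin{prop}\label{prop:bulk}
If $\min(k,N-k)\to\infty$, then eventually
\[
\frac{N}{Ck(N-k)}\le\frac{u_k^2}{u_{k-1}u_{k+1}}-1\le\frac{CN}{k(N-k)} .
\]
\end{prop}

\begin{prop}\label{prop:low}
For fixed $k\ge1$, $\ \liminf u_k^2/(u_{k-1}u_{k+1})>1$.
\end{prop}

\begin{prop}\label{prop:high}
For fixed $k\ge1$, $\ \liminf u_{N-k}^2/(u_{N-k-1}u_{N-k+1})\ge1+1/k$.
\end{prop}

These imply Theorem~\ref{thm:main}. Indeed, a sequence of counterexamples with $N\to\infty$ and $\kappa\to0$ would have a subsequence on which $k$ is constant, or $N-k$ is constant, or both tend to infinity.

\section{Explicit estimates, I}\label{sec:I}

In this section $S>0$, $s_0=S/T^2$, and $s=Ns_0$, where $N$ is the number of leaves.

\subsection{A random model}
A vector assigns \emph{weights} $(p_0,p_*,p_\infty)=(a,Tc,b)$ to three \emph{types} $0,*,\infty$. Put $\bar p_\sigma=p_\sigma/M$. Consider the following configurations on the tree.
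\begin{itemize}
\item Each edge makes one of three choices: type $0$ with weight $1$, type $*$ with weight $1$, or type $*$ with weight $S$.
\item Each node makes one of two choices, of weights $1$ and $S$.
\item At a series node, $0$ is neutral, $\infty$ with $*$ gives $\infty$, and $\infty$ with $\infty$ is forbidden. Two children of type $*$ give $0$ if the node chose $1$, and $*$ if it chose $S$.
\item At a parallel node, $0$ and $\infty$ are exchanged.
\end{itemize}
By \eqref{eq:rec}, the allowed configurations with root type $\sigma$ have total weight $T^{N-1}p_\sigma$. We also allow \emph{inert} leaves, which choose their type with fixed admissible weights.

Write a context as $\ell=\sum\ell_\sigma p_\sigma$. Multiplying the weight of a configuration by $\ell_\sigma$, where $\sigma$ is its root type, gives a probability measure $\Pb=\Pb_\ell$. Given the type $\sigma_v$ at $v$, the choices in $G_v$ are independent of the others, and their law does not depend on $\ell$.

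Let $F$ be the number of choices of weight $S$. The \emph{score} of the tree is $\delta(\sigma)=\Eb[F\mid\text{root type }\sigma]$. Its \emph{velocity} is the vector $p'$ with weights $p_\sigma\delta(\sigma)$. Velocities are considered modulo $p$, so $p'_\sigma$ may be identified with $S\,dp_\sigma/dS$.

\subsection{Three norms}
For any function $\delta$ of the type, with velocity $p'=p\delta$, put
\[
\cI=\Var_M\delta,\qquad n^2=\frac{M^2\cI}{Q},\qquad
h^2=\frac1{Q(p)}\max_\lambda\big(-Q(p'-\lambda p)\big).
\]
These are symmetric in $0$ and $\infty$. Use normalized coordinates, differentiated with $S$ fixed, and let $I=\pi'^2/(\pi g)$ and $J=x'^2/x$, where $0/0=0$. Then
\begin{equation}\label{eq:norms}
\cI=\frac{(1+x)I+J}{(1+x)^2},\quad n^2=\frac{(1+x)I+J}{Q},\quad
h^2=\frac{Q'^2}{4Q^2}+\frac{\tau y'^2}{Q}.
\end{equation}
It follows from \eqref{eq:coord} that
\begin{equation}\label{eq:compare}
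\cI\le n^2,\qquad I\le 2n^2,\qquad h\le Cn,\qquad \tau y'^2/Q\le2\bar p_*n^2 .
\end{equation}
A context is the $Q$-pairing with a nonnegative vector, on which $Q\ge0$. The Cauchy--Schwarz inequality on the negative definite plane $p^\perp$ therefore gives, for any two contexts,
\begin{equation}\label{eq:osc}
|\ell(p')/\ell(p)-\tilde\ell(p')/\tilde\ell(p)|\le 2h .
\end{equation}

At a series node put $\Delta_I=I_1+I_2-I$ and $\Delta_J=J_1+J_2-J\ge0$. By \eqref{eq:norms},
\begin{equation}\label{eq:loss}
n_1^2+n_2^2-n^2\ge\frac{(1+x)\Delta_I+\Delta_J}{Q}+k_1n_1^2+k_2n_2^2,
\end{equation}
where
\[
k_1=1-\frac{(1+x)Q_1}{(1+x_1)Q}\ge\frac{x_2+y_1^2d_2}{(1+x_1)Q},
\]
and symmetrically for $k_2$. Suppose that the children vary while $S$ is held fixed at the node. Then $\Delta_I\ge0$, because under $\Pb_U$ the children are independent and $I$ is the variance of a conditional expectation of $\delta_1+\delta_2$. In that case both $n^2$ and $\cI$ are subadditive.

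\subsection{The variance}

\begin{lemma}\label{lem:var}
For every tree and every context, $n^2\le 3s$ and $\Var_\ell F\le Cs$.
\end{lemma}

\begin{proof}
The choice made at a series node matters only if both children have type $*$. Hence $\Delta_I+g_1g_2s_0\ge0$: this is the mean conditional variance, under $\Pb_U$ and given $\sigma_v$, of $\delta_1+\delta_2$ plus the centered choice restricted to that event. Since $g_1\le Q$, we have $(1+x)g_1g_2\le2Q$. So by \eqref{eq:loss},
\begin{align*}
D_v&:=n_1^2+n_2^2+2s_0-n^2\\
&\ \ge\frac{(1+x)(\Delta_I+g_1g_2s_0)+\Delta_J}{Q}+k_1n_1^2+k_2n_2^2\ge0 .
\end{align*}
A leaf has $n^2\le s_0$. Therefore $n_{\rm root}^2+\sum_vD_v\le3s$.

By \eqref{eq:coord}, every context satisfies
\begin{equation}\label{eq:ell}
\ell_\infty/\ell(p)\le2/Q,\qquad \ell_\sigma/\ell(p)\le2(1+x)/Q\quad\text{for all }\sigma .
\end{equation}
Decompose $\Var F$ by revealing the types from the root downwards. The root type contributes at most $2n_{\rm root}^2$, and each edge at most $s_0$. A node contributes the mean conditional variance, given $\sigma_v$, of $\delta_1+\delta_2$ plus its own choice. Separating $\sigma_v=\infty$ from the other types, \eqref{eq:ell} bounds this by
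\[
s_0+2D_v+\Pb(\sigma_2=\infty)I_1+\Pb(\sigma_1=\infty)I_2 .
\]

To sum the last two terms, let $\psi(u)=\max(4u-3,0)$ and
\[
\varphi_v=\Pb(\sigma_v=0)\,\psi(\bar p_0)+\Pb(\sigma_v=\infty)\,\psi(\bar p_\infty)\in[0,1].
\]
We claim that
\begin{equation}\label{eq:pot}
\Pb(\sigma_2=\infty)\le\varphi_v-\varphi_1+Ck_1 .
\end{equation}
On passing from the first child to $v$, the second term of $\varphi$ increases by at least $\Pb(\sigma_2=\infty)(1-4/(1+x_1))$. Since $\Pb(\sigma_2=\infty)\le2x_2/Q$, this is at least $\Pb(\sigma_2=\infty)-8k_1$.

The first term can decrease only if the first child has $\bar p_0>3/4$. Then $x_1<1/3$, $y_1>1/2$ and $Q_1<2$, so $k_1\ge3Q_2/(16Q)$. If $Q_2\ge1$, then $k_1\ge1/16$, which suffices. Otherwise $Q<3$ and $x<1$. In this case \eqref{eq:ell} gives $\Pb(\sigma_1=0,\sigma_2\ne0)\le4Q_2/Q$, and $\bar p_0$ decreases by at most $x_2+g_2\le 3Q_2/Q$. So the first term decreases by at most $Ck_1$, proving \eqref{eq:pot}.

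By \eqref{eq:pot} and $I_i\le2n_i^2$, the two remaining terms add up to at most
\[
2(\varphi_vn_v^2-\varphi_1n_1^2-\varphi_2n_2^2)+CD_v .
\]
The sum of these bounds telescopes to at most $Cs$.
\end{proof}

The forms $U,V,M$ are contexts for every $S$. Applying the lemma at $Se^t$ gives $\log\Eb e^{t(F-\Eb F)}\le Cst^2$ for $|t|\le1$. For a network we deduce
\begin{equation}\label{eq:four}
\Eb_\ell(\delta-\Eb_\ell\delta)^4\le\Eb_\ell(F-\Eb_\ell F)^4\le C(s+s^2),\qquad \ell=U,V,M .
\end{equation}

\subsection{Small sides of a path}
Consider the path from $v$ to the root in a network, and mark some of its sides. Let $p^\sharp$ be the velocity at the root obtained by letting only $G_v$ and the marked sides vary, each with its own velocity, with $S$ held fixed along the path.

\begin{lemma}\label{lem:path}
If every unmarked side has at most $\eta N$ edges, then
\[
h(p'-p^\sharp)\le C(s+\eta s^2)^{1/4}+C .
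\]
\end{lemma}

\begin{proof}
Normalize the sides, and let $x,y,\pi,g$ refer to the side at the node under consideration. A series node acts on the vector carried along the path by
\[
(U,b,Y)\mapsto(U,\ b+xU,\ yY).
\]
This increases $Q$ by $\Delta Q=2xU^2+\tau(1-y^2)Y^2\ge0$ for every real vector. Hence $E=h^2Q$ does not increase when a velocity is transported upwards.

We apply $S\,d/dS$ in the coordinates $(U,Y,Z)$. These are related by constant coefficients to the coordinates $(V,Z,Y)$ used at parallel nodes. The resulting derivative differs from $p'$ by the vector with $U=V=0$ and $X=s_0p_*$. That vector has $h\le C$, since $Q\ge p_*^2$.

The node sends $Z$ to $Z+xU-\epsilon(1-y)Y$. In the coordinates $(U,b,Y)$ it therefore adds to the derivative the vector
\[
(0,\ x'U-\epsilon'(1-y)Y,\ y'Y),\qquad \epsilon'=-S/q^2,\quad \tau y'=\pi'-\epsilon'(1-y).
\]
So, up to vectors with $h\le C$, $p'-p^\sharp$ is the sum of three transported contributions:
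\begin{enumerate}
\item $(0,x'U,y'Y)$ with $y'=\pi'/\tau$, at the unmarked sides;
\item $(0,x'U,y'Y)$ with $x'=0$ and $y'=-\epsilon'(1-y)/\tau$, at all sides;
\item $(0,-\epsilon'(1-y)Y,0)$, at all sides.
\end{enumerate}

In the first two cases we have
\begin{equation}\label{eq:side}
\frac{x'^4}{x^3}+\frac{y'^4}{(1-y^2)^3}\le C\beta\,Q_{\rm side},
\end{equation}
where $\beta=s_{\rm side}+s_{\rm side}^2$ in case (1) and $\beta=s_0$ in case (2). In case (2), use $1+y\ge S/T$. In case (1), center the score of the side under $\Pb_U$. Then \eqref{eq:osc} and \eqref{eq:four} give
\[
x\delta(\infty)^4+g\delta(*)^4\le C\beta(x+g),\qquad \pi\delta(0)^4\le C\beta .
\]
Now use $x'=x\delta(\infty)$, $\pi'=\pi\delta(0)=-g\delta(*)$ and $1-y^2\ge\pi g$, distinguishing $\pi\ge1/2$ from $g>1/2$.

Completing squares in $Q=2Ub+\tau(U^2-Y^2)$ shows that transporting a velocity through a node and adding $(0,x'U,y'Y)$ increases $E$ by at most
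\[
\frac{x'^2}{2x}U^2+\frac{\tau y'^2}{1-y^2}Y^2\le C\sqrt{\Delta Q}\,\sqrt{\beta Q_{\rm root}} .
\]
Here we used Cauchy--Schwarz, \eqref{eq:side}, $|Y|\le U$ and $U^2Q_{\rm side}\le Q_{\rm root}$. Summing with Cauchy--Schwarz, each of the first two contributions has $h^2\le C(\sum\beta)^{1/2}\le C(s+\eta s^2)^{1/2}$.

In case (3), the added vector has $\sqrt E\le(1-y)|Y|U/\sqrt{Q_+}$, where $Q_+$ is the value of $Q$ after the node. The node increases $V$ by $xU+gY$. At a series node, $Y\ge0$. At a parallel node, read in the exchanged coordinates, admissibility gives $Y\ge-U/T$ and $x\ge g/T$. So in both cases $UV$ does not decrease, and $g|Y|U\le\Delta\Theta$, where $\Theta=UV+Q\le2Q$. The sum of the terms $\Delta\Theta/\sqrt{\Theta_+}$ is at most $2\sqrt{\Theta_{\rm root}}$. Hence the third contribution has $h\le C$.
\end{proof}

\subsection{Decay of influence}

\begin{lemma}\label{lem:decay}
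As $s\to\infty$, we have $h=o(\sqrt s)$ uniformly over all networks and all $S>0$.
\end{lemma}

\begin{proof}
The \emph{heavy path} descends from the root to a leaf, always through a larger child. Its sides have at most $N/2$ edges. Given $\eta$, we mark those with at least $\eta N$ edges. There are at most $1/\eta$ of them.

\smallskip\noindent\emph{Step 1: $\cI=o(s)$.}
Suppose that $\Lambda=\limsup_{s\to\infty}\cI/s$ is positive, and take a sequence attaining it. By \eqref{eq:four}, the types with $\bar p_\sigma<\theta$ contribute at most $C\sqrt\theta\,s$ to $\cI=\sum(\bar p_\sigma')^2/\bar p_\sigma$. By \eqref{eq:osc}, any velocity has $|\bar p_\sigma'|\le4h$. Take $\theta=\eta^{1/3}$ and apply Lemma~\ref{lem:path} and subadditivity. For any $v$ on the heavy path,
\begin{equation}\label{eq:step1}
\sqrt\cI\le\Big(\cI_v+\sum\cI_j\Big)^{1/2}+(C\eta^{1/12}+o(1))\sqrt s ,
\end{equation}
where the sum runs over the marked sides above $v$.

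Taking $v$ to be the final leaf, we see that for some $\eta_0>0$ there is eventually a side with at least $\eta_0N$ edges. Now let $v$ be its parent, so both children of $v$ have at least $\eta_0N$ edges. We claim that $\limsup\cI_v/s_v<\Lambda$. Letting $\eta\to0$ in \eqref{eq:step1} then gives a contradiction.

If the claim fails, pass to a subsequence on which $\cI_v/s_v\to\Lambda$. By \eqref{eq:norms},
\[
\cI_v\le1+\sum_{i=1,2}\frac{1+x_i}{1+x}\,\cI_i .
\]
So $\cI_i/s_i\to\Lambda$ and $(1+x_i)/(1+x)\to1$ for both $i$. This forces $x\to0$. By \eqref{eq:four}, we get $\cI_i=I_i+o(s)$ and $\cI_v=I+o(s)$, and each $\pi_i$ stays away from $0$ and $1$.

Now $\pi'=y_2\pi_1'+y_1\pi_2'+O(1)$. Under $\Pb_U$, the orthogonal decomposition of the indicator of $\sigma_v=0$ with respect to the independent children gives
\[
\pi g\ge y_2^2\pi_1g_1+y_1^2\pi_2g_2+\pi_1g_1\pi_2g_2 .
\]
The last term is bounded away from zero. By Cauchy--Schwarz, $I\le(1-\zeta)(I_1+I_2)+o(s)$ for some $\zeta>0$. This contradicts $\cI_v/s_v\to\Lambda$.

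\smallskip\noindent\emph{Step 2.}
Let $H=\limsup_{s\to\infty}h/\sqrt s$, which is finite by \eqref{eq:compare}. Take a sequence attaining it, and fix $\eta$. Pass to a subsequence on which the number of marked sides is constant and $\bar p_*$ converges at the parent of each. We follow $h(p^\sharp)$ up the heavy path. It does not increase at unmarked sides, and $n^2(p^\sharp)\le Cs$ throughout.

Consider the parent of a marked side. If $\bar p_*$ has a positive limit there, then $Q/M^2\ge\bar p_*^2$ is bounded below. So $h(p')=O(\sqrt\cI)=o(\sqrt s)$ by Step 1, and Lemma~\ref{lem:path} gives $h(p^\sharp)\le(C\eta^{1/4}+o(1))\sqrt s$.

If $\bar p_*\to0$, differentiate $Q=Q_1+Q_2-d_1d_2/\tau$ along $p^\sharp$. We have
\[
|Q_i'|\le2Q_ih_i,\quad |d_i'|\le2\sqrt{Q_i}\,h_i,\quad d_i\le2g,\quad g^2/Q\le\bar p_* .
\]
Together with \eqref{eq:norms} and \eqref{eq:compare}, these give
\[
h(p^\sharp)\le(1+C\sqrt{\bar p_*})\max(h_1,h_2)+C\sqrt{\bar p_*s}.
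\]
A marked side has $h\le(H/\sqrt2+o(1))\sqrt s$. Induction along the path and Lemma~\ref{lem:path} now yield $H\le H/\sqrt2+C\eta^{1/4}$. Hence $H=0$.
\end{proof}

\section{Explicit estimates, II}\label{sec:II}

In this section $S=0$, and $\circ$ denotes either operation at $S=0$. We write $\preceq$ for inequality in every context, and $\le$ for inequality in each coordinate. By \eqref{eq:ctx}, composition with a nonnegative vector preserves both orders.

\subsection{Derivatives of the classes}
Let $\dot p$ be the derivative of $(a,c,b)$ with respect to $S$ at $0$. Then $\dot p=\dot p_1\circ p_2+p_1\circ\dot p_2+\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=\begin{cases}(c_1c_2,\ c_1c_2,\ b_1c_2+c_1b_2)&\text{in series},\\
(a_1c_2+c_1a_2,\ c_1c_2,\ c_1c_2)&\text{in parallel}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:rates}
Every network satisfies
\[
\dot p\ge\tfrac{N-1}2\,p,\qquad
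\big(\tfrac78N-\tfrac32r-\tfrac54\big)p\ \preceq\ \dot p\ \preceq\ \big(N-\tfrac r2\big)p .
\]
\end{lemma}

\begin{proof}
For a linear map $\gamma$, put $\Delta_\gamma=\Delta+\gamma(p)-\gamma(p_1)\circ p_2-p_1\circ\gamma(p_2)$. Then $\dot p+\gamma(p)$ obeys the Leibniz rule with error $\Delta_\gamma$.

For $\gamma(p)=(\frac{a+c}2,c,0)$, we find $\Delta_\gamma=-p/2$ in series and $\Delta_\gamma=-c_1c_2(1,-1,1)\preceq0$ in parallel. An edge has $\dot p+\gamma(p)=p$. This gives the upper bound.

For $\gamma(p)=\frac12(c,c,0)\le p/2$, we find $\Delta_\gamma=0$ in series and $\Delta_\gamma=(\frac12(Y_1c_2+c_1Y_2),c_1c_2,0)\ge0$ in parallel. An edge has $\dot p+\gamma(p)=p/2$. This gives the first bound.

Keep the second $\gamma$. By \eqref{eq:banana}, the pair $(p,\ \dot p+\gamma(p))$ of a banana with $m$ edges is
\begin{align*}
&\big((m,0,1),\ (m^2-m,\ \tfrac m2,\ \tfrac m2)\big)&&(m\text{ even}),\\
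&\big((m,1,0),\ (m^2-m+\tfrac12,\ \tfrac m2,\ \tfrac{m-1}2)\big)&&(m\text{ odd}).
\end{align*}
In every context the ratio of the second vector to the first is at least $m(m-\frac12)/(m+1)$. This is at least $\frac78m-\frac34$, because $(m-2)(m-3)\ge0$. Summing over at most $2r+1$ bananas gives the remaining bound.
\end{proof}

\begin{lemma}\label{lem:piece}
There are constants $\lambda\in(0,1/4)$ and $N_1$ with the following property. For a network with $N\ge N_1$ edges, the vector $P=\dot p-\lambda Np$ satisfies $P\ge p$. Moreover, the velocity $p$ at the point $P$ satisfies $n\le\ell(p)/\ell(P)$ for every context $\ell$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:rates}. Let $\phi=(N-r/2-\lambda N)\,p/P$, taken coordinatewise. By the same lemma, $0\le\phi\le\Lambda$, and the mean of $\phi$ under $P$ in any context lies in $[1,\nu]$. Here, up to errors that vanish as $\lambda\to0$ and $N\to\infty$, we may take
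\[
(\Lambda,\nu)=(1.79,\,1.79)\ \text{ if }r\ge0.21N,\qquad (\Lambda,\nu)=(2,\,1.6)\ \text{ otherwise}.
\]
Since $Q=2\sum_{i<j}P_iP_j$ at $S=0$, it suffices to prove
\[
\sum_{i<j}P_iP_j\big((\phi_i-\phi_j)^2-2\big)\le0 .
\]
The contexts $U,V,X$ average $\phi$ over the three pairs of types. If some $P_i$ vanishes, the other two values of $\phi$ lie in $[1,\nu]$, and we are done. Otherwise order the types so that $\phi_1\le\phi_2\le\phi_3$. Then $1\le\phi_2\le\nu$. We may assume $\phi_1<1$, since otherwise every term is negative.

We have $P_1(1-\phi_1)\le P_i(\phi_i-1)$ for $i=2,3$. By convexity, $(\alpha-\phi_1)^2-2\le(\alpha^2-2)(1-\phi_1)$ for $\alpha=\nu,\Lambda$. The sum is therefore at most $P_2P_3$ times
\[
(\nu^2-2)(\Lambda-1)+(\Lambda^2-2)(\phi_2-1)+(\Lambda-\phi_2)^2-2 .
\]
This is convex in $\phi_2$. For both pairs $(\Lambda,\nu)$ it is at most $-0.08$ at $\phi_2=1$ and at $\phi_2=\nu$. So it remains negative for small $\lambda$ and large $N$.
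\end{proof}

\subsection{A covariance inequality}

\begin{lemma}\label{lem:cov}
Let the children of a node carry nonnegative vectors with $Q_i>0$ and arbitrary scores $\delta_i$. In every context,
\[
2\Cov(\delta_1,\delta_2)\le n_1^2+n_2^2-n^2 .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that all weights are positive. The covariance vanishes for the context $U$. Any other context is proportional to $R=K-2\theta y$, where $|\theta|\le1$ and $K-4x\ge2$ is a constant. The covariance is the mixed derivative of $\log R$, so
\begin{equation}\label{eq:cov}
R^2\Cov(\delta_1,\delta_2)=-16x_1'x_2'+8\theta(y_1x_1'y_2'+y_2x_2'y_1')-2\theta Ky_1'y_2' .
\end{equation}
Put $D=1-y^2$ and $W=2Q=4x+D$. Then $I=y'^2/D$, and
\[
R\ge W+(1-|y|)^2\ge W_1+W_2\ge W .
\]
We have $W-W_1\ge y_1^2W_2$ and $(1+x_2)W-(1+x)W_2\ge x_1(4-D_2)$. Hence \eqref{eq:norms} gives
\[
\frac W2(n_1^2+n_2^2-n^2)\ge\Delta_J+B_{12}+B_{21}+(1+x)\Delta_I,
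\]
where
\[
B_{12}=\frac{y_1^2W_2}{W_1}J_1+\frac{x_1(4-D_2)}{W_2}I_2
\]
and $B_{21}$ is symmetric. We show that these four nonnegative terms, multiplied by $R^2/W$, dominate the four terms of \eqref{eq:cov}.

For the first, $\Delta_J=(x_2x_1'-x_1x_2')^2/(x_1x_2x)\ge-4x_1'x_2'/x$, and $R^2\ge4xW$.

For the second, $B_{12}\ge2|y_1x_1'y_2'|\sqrt{(4-D_2)/(W_1D_2)}$. Since $4D_2/(4-D_2)\le D_2+(1-|y_2|)^2$,
\[
\frac{R^2}W\ge W_1+W_2+(1-|y|)^2\ge W_1+\frac{4D_2}{4-D_2}\ge4\sqrt{\frac{W_1D_2}{4-D_2}} .
\]
The third term is symmetric.

For the last, we may assume $\theta y_1'y_2'<0$. We have
\[
\Delta_I=(D_2I_1+D_1I_2-2yy_1'y_2')/D\ge2(|y_1'y_2'|-yy_1'y_2')/D .
\]
If $\theta y\ge0$, then $\Delta_I\ge2|y_1'y_2'|/(1-|y|)$. This suffices, because $R\ge K(1-|y|)$ and $R\ge W$. If $\theta y<0$, then $\Delta_I\ge2|y_1'y_2'|/(1+|y|)$ and $K/R^2\le1/(4x+2)$. This suffices, because $(1+|y|)W\le8x+\frac32\le(1+x)(4x+2)$.
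\end{proof}

\subsection{Log-concavity at $S=0$}
We use three facts from \cite[Theorems 2.25 and 2.10, Example 2.26]{BH}. A homogeneous polynomial with nonnegative coefficients is Lorentzian if its support is M-convex and each of its quadratic partial derivatives has at most one positive eigenvalue. Identifying variables preserves this property. If $\sum\alpha_kz_0^kz^{m-k}$ is Lorentzian, then $\alpha_k/\binom mk$ is log-concave.

\begin{lemma}\label{lem:lor}
Consider a tree with $S=0$ at every node. Let $m$ of its leaves carry vectors $p_j+zP_j$, with $p_j,P_j$ as in Lemma~\ref{lem:piece}, and let the others carry fixed admissible vectors. Then the value of any context at the root is a log-concave polynomial in $z$ with positive coefficients.
\end{lemma}

\begin{proof}
For $A\subseteq\{1,\dots,m\}$, let $w(A)>0$ be the value obtained by placing $P_j$ at the leaves $j\in A$ and $p_j$ at the rest of the $m$ leaves. Work in the corresponding probability measure, and let $\phi_j=p_j/P_j$ be regarded as a function of the type of the leaf $j\in A$. For distinct $i,j\in A$,
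\[
w(A-j)=w(A)\,\Eb\phi_j,\qquad w(A-i-j)=w(A)\,\Eb\phi_i\phi_j .
\]
Give the leaves $j\in A$ the scores $\xi_j\phi_j$, with $\xi_j$ real, and give the others score zero. Group the pairs of leaves by their lowest common ancestor. Summing Lemma~\ref{lem:cov} over the nodes and applying Lemma~\ref{lem:piece}, we get
\[
\sum_{i\ne j}\xi_i\xi_j\Cov(\phi_i,\phi_j)\le\sum_j\xi_j^2(\Eb\phi_j)^2 .
\]
Equivalently,
\[
w(A)\sum_{i\ne j}\xi_i\xi_j\,w(A-i-j)\le\Big(\sum_j\xi_j\,w(A-j)\Big)^2 .
\]
By taking Schur complements, this says that every quadratic partial derivative of
\[
\sum_Aw(A)\frac{z_0^{|A|}}{|A|!}\prod_{j\notin A}z_j
\]
has at most one positive eigenvalue. The support consists of all monomials of degree $m$ that are squarefree in $z_1,\dots,z_m$, and it is M-convex. Setting $z_1=\dots=z_m$ shows that $(m-k)!\sum_{|A|=k}w(A)$ is log-concave in $k$. Hence so is $\sum_{|A|=k}w(A)$.
\end{proof}

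\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:bulk}}
We first show that, for large $N$ and $|\theta|\le\pi$,
\begin{equation}\label{eq:fourier}
|U(Se^{i\theta})|\le U(S)\,e^{-s\theta^2/C}.
\end{equation}
Each of the polynomials $q$, $3T^2$, $1+S+S^2$ and $ST$ satisfies this bound with $s_0$ in place of $s$. If $r\ge N/10$, use $U\in q^r\mathbb N[S]$. Otherwise regroup the network so that its tree contains at least $N/6$ disjoint bananas with three edges. Then $U$ is multilinear in their vectors $(3T^2,1+S+S^2,ST)$, with coefficients in $\mathbb N[S]$. This proves \eqref{eq:fourier}.

Let $K$ be the random variable with $\Pb(K=j)=u_jS^j/U(S)$. By \eqref{eq:fourier} and Lemma~\ref{lem:var}, its variance $\mathcal V$ satisfies $s/C\le\mathcal V\le Cs$. Its mean increases from $0$ to $N$, with derivative $\mathcal V$ with respect to $\log S$. Choose $S$ so that the mean is $k$. Integrating the variance bounds shows that $s$ is within an absolute factor of $k(N-k)/N$. In particular $s\to\infty$.

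Next we prove that $K$ is asymptotically normal. Fix $R$ and $\eta$, and let $|t|\le R/\sqrt s$. Repeatedly cut off a minimal subtree containing at least $\eta N$ of the remaining edges. This gives at most $1+1/\eta$ pieces, each with at most $2\eta N$ edges. In each piece, replace a subtree $G_v$ that was cut off by an inert leaf. Give this leaf the weights $\bar p$ of $G_v$ at $Se^{t_0}$, where $t_0=-(R+\eta^{-1/2})/\sqrt s$.

These weights remain admissible at larger values of $S$, and a context at a larger value of $S$ is also a context at a smaller one. By \eqref{eq:osc} and Lemma~\ref{lem:decay}, replacing the weights of $G_v$ at $Se^t$ by $M_v(Se^t)\,\bar p$ changes every context by a factor $1+o(1)$. Consequently
\[
\log U(Se^t)=\sum_i\log Z_i(t)+o(1),
\]
where $Z_i(t)$ is the value at $Se^t$ of $U$ on the top piece, and of $M$ on each other piece.

Apply Lemma~\ref{lem:var} to each piece at parameters within $(\eta s)^{-1/2}$ of $t$. This bounds the third derivative of $\log Z_i$ by $C(\eta s)^{3/2}$. Thus $\log\Eb e^{u(K-k)/\sqrt s}$ is within $CR^3\sqrt\eta+o(1)$ of a quadratic polynomial on $|u|\le R$. Since $\eta$ and $R$ are arbitrary, $(K-k)/\sqrt{\mathcal V}$ converges to the standard normal law.

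Put $P_j=\Pb(K=j)$. Fourier inversion and dominated convergence, justified by \eqref{eq:fourier}, give
\begin{gather*}
\mathcal V^{1/2}P_k\to(2\pi)^{-1/2},\qquad \mathcal V\,(P_{k+1}-P_{k-1})\to0,\\
\mathcal V^{3/2}(2P_k-P_{k-1}-P_{k+1})\to(2\pi)^{-1/2}.
\end{gather*}
Hence $u_k^2/(u_{k-1}u_{k+1})=1+(1+o(1))/\mathcal V$. \qed

\subsection{Proof of Proposition~\ref{prop:low}}
We reduce to Lemma~\ref{lem:lor}. Fix a small $\eta>0$. Implied constants may depend on $k$, and terms $o(1)$ may also depend on $\eta$.

\smallskip\noindent\emph{Separating the variables.}
Give each node its own variable $S_v$ in \eqref{eq:rec}, and give one more variable to the final form $a+Tc$. Then
\[
U=U(0)\sum_Aw(A)\prod_{v\in A}S_v,\qquad w(A)\ge0 .
\]
For admissible children, \eqref{eq:Delta} gives $\Delta\preceq2\,p_1\circ p_2$. This is clear in series. In parallel, use $a_i\ge c_i$ and the inequality $\ell_*\le\ell_0+\ell_\infty$, which holds for contexts at $S=0$.

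Switch the variables on from the bottom up, so that the induced context is always a context at $S=0$. This gives $U\le U(0)\prod(1+2S_v)$, and hence
\begin{equation}\label{eq:w}
w(A)\le3^{|A|}.
\end{equation}
The same bound holds with admissible vectors at the leaves and any context at $S=0$ at the root.

\smallskip\noindent\emph{Decomposing the tree.}
The nodes with more than $\eta N$ edges below them form the \emph{spine}. Apart from $O(1/\eta)$ branch nodes and lowest nodes, the spine is a union of $O(1/\eta)$ paths. We call the subnetworks hanging from the spine its sides.

In each maximal run of nodes of the same kind on one of these paths, regroup the sides so that each has at most $2\eta N$ edges and at most one has fewer than $\eta N$. We introduce the variables $S_v$ on this regrouped tree. The \emph{size} of a stretch of a path is the total number of edges in its sides. Divide the paths into $O(1/\eta)$ segments of size at most $4\eta N$.

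A \emph{good pair} is a series node followed upwards by a parallel node, both with sides of fewer than $1/\eta$ edges. A \emph{barrier} is a stretch of a segment, of size at most $\sqrt N$, which begins and ends with a good pair and contains at least $\log N$ of them. In each segment containing a barrier, select a lowest and a highest one, merging them if they overlap. The part between the two, together with its sides, is a \emph{core}.

Outside the cores and the selected barriers there is no barrier, so there are $O_\eta(\sqrt N\log N)$ good pairs. At most $\eta N$ sides have $1/\eta$ or more edges, and any three consecutive nodes with smaller sides contain a good pair. So the spine has $O(\eta N)$ nodes outside the cores.

We discard the variables of these nodes, those in the sides of the selected barriers, those in sides with fewer than $N_1$ edges outside the cores, and the final variable. This removes $O(\eta N)$ variables. The others lie in \emph{cells}, namely the cores and the remaining sides, each with at most $4\eta N$ variables. We also discard the sets $A$ that meet some cell twice. By \eqref{eq:w}, the coefficients of degree at most $k+1$ in
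\[
f(z)=U(z/N)/U(0)
\]
change by $O(\eta)$.

\smallskip\noindent\emph{Barriers have almost rank one.}
Let $B$ be the linear map defined by a selected barrier, whose variables are now zero. By \eqref{eq:ctx}, each node acts on $(U,V,X)$ by a nonnegative matrix. Every side has $a\ge1$ and $b+c\ge1$. For a nonnegative vector, the numbers $U,V,X$ satisfy the triangle inequalities.

It follows that after a series node, $V$ is at least the previous maximum of $U,V,X$. At a parallel node, $V$ enters each of the three outputs with coefficient at least $1$. So after a good pair, $U,V,X$ agree up to a factor depending only on $\eta$.

Now consider two nonzero nonnegative inputs, and the three ratios of their values of $U,V,X$. Each node replaces these ratios by weighted averages. At the parallel node of a good pair, all three averages give the $V$-ratio a weight bounded below in terms of $\eta$. Hence the oscillation of the ratios decays geometrically in the number of good pairs.

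Put $p^\circ=B(1,1,0)$ and $\ell^\circ(p)=U(Bp)/U(p^\circ)$. We have shown that
\[
Bp=\ell^\circ(p)\big(p^\circ+o(\|p^\circ\|)\big)
\]
uniformly for $p\ge0$. Here $\ell^\circ$ is a context, and $p^\circ$ is admissible with comparable values of $U,V,X$.

We may therefore replace $B$ by $p\mapsto\ell^\circ(p)p^\circ$, changing each $w(A)$ with $|A|\le k+1$ by $o(1)$. Indeed, by \eqref{eq:w}, the variables of $A$ below $B$ multiply $\ell^\circ(p)$ by a bounded factor. Those above $B$ multiply the norm of the induced linear form by a bounded factor, as one sees by testing it on $(1,0,0)$, $(1,1,0)$ and $(0,0,1)$.

\smallskip\noindent\emph{Conclusion.}
After these replacements the tree splits into independent factors. A core contributes $1+\rho_iz$, with $0\le\rho_i=O(\eta)$. Each other factor is a tree with $S=0$ at every node, whose variable leaves carry $p_j+(z/N)\dot p_j$. These leaves come from sides with $m_j\ge N_1$ edges. At a total cost $O(\eta)$, we replace their vectors by
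\[
(1+\lambda m_jz/N)\big(p_j+(z/N)P_j\big).
\]

Products of log-concave polynomials with positive coefficients are log-concave \cite[Proposition 2]{St}. So by Lemma~\ref{lem:lor}, up to $O(\eta)+o(1)$ in each coefficient of degree at most $k+1$,
\[
f(z)=e^{\rho z}W(z),\qquad \rho=\sum\rho_i+\lambda\sum m_j/N,
\]
where $W$ is log-concave with positive coefficients and $W(0)=1$.

Lemma~\ref{lem:rates} gives $f'(0)\ge\frac12-o(1)$ and $W'(0)\le(1-\lambda)\sum m_j/N$. Hence $\rho\ge\lambda/3$ for small $\eta$ and large $N$. The coefficients $e_j$ of $e^{\rho z}W$ satisfy $e_j\ge\rho^j/j!$. The Cauchy--Binet formula for their Toeplitz matrix gives
\[
e_k^2-e_{k-1}e_{k+1}\ge\frac{\rho^{2k}}{k!\,(k+1)!}.
\]
The coefficients of $f$ are bounded by \eqref{eq:w}. Choosing $\eta$ small in terms of $k$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:high}}
Implied constants may depend on $k$. Use the coordinates $(Y,qc,Z)$, and call the three basis vectors zero, generic and infinite. An edge is $q$ times (generic $-\,\epsilon\cdot$infinite).

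By \eqref{eq:YZ}, at a series node zero is neutral, two generic children give generic, one infinite child gives infinite, and two infinite children give nothing. There is one further term, of weight $\epsilon$, in which two generic children give infinite. Parallel nodes are dual, and $U$ counts the roots that are not infinite. Thus
\[
U/q^N=\sum_A(-1)^{\#\{\text{leaves in }A\}}\epsilon^{|A|},
\]
where $A$ runs over the possible sets of nodes and leaves at which the term containing $\epsilon$ is used.

Associate with each parallel node a \emph{wire} joining its terminals. At each series node, insert a new edge between the two halves. Let $A_0$ be the set of wires selected by $A$, and $A_\infty$ the set of old and new edges selected by $A$. A subnetwork is \emph{shorted} if its own wires in $A_0$ join its terminals. It is \emph{broken} if deleting $A_\infty$ separates its terminals within it.

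By induction on the tree, at most $|A_\infty|$ parallel nodes have a broken child, and at most $|A_0|$ series nodes have a shorted child. Only $O(N^{j-1})$ sets $A$ of size $j\le k+1$ contain such a node. For all other sets, the rules above show that $A$ occurs exactly when $A_0$ has no cycle and deleting $A_\infty$ leaves the graph connected. These are independence conditions in a graphic matroid and in a cographic matroid.

To deal with the signs, group the old and new edges by maximal series connections. An independent $A_\infty$ contains at most one edge of each group, and its independence depends only on the groups used. The weight of a group, namely its number of new edges minus its number of old edges, is at least $-1$. Let $N_-\le N$ be the number of groups of weight $-1$.

Adding a group to an independent set can create a dependence only if its series connection is the whole network, is already broken, or is the only unbroken member of a maximal parallel connection. For a set of bounded size this excludes $O(1)$ groups. Hence, to leading order, the negative groups contribute a separate factor $e^{-N_-\epsilon}$.

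Substitute $z=1/S$, so that $q/S=1+2z$ and $\epsilon=z/(1+2z)$. For $j\le k+1$ we obtain
\[
u_{N-j}=[z^j]\ e^{(2N-N_-)z}F_0(z)F_\infty(z)+O(N^{j-1}).
\]
Here $F_0$ counts the independent sets of the graphic matroid by size. Likewise $F_\infty$ counts those of the cographic matroid, restricted so that each group retains as many edges as the positive part of its weight.

The numbers of independent sets of each size in a matroid form an ultra-log-concave sequence (\cite[Theorem 4.14]{BH}, \cite{ALOV}). Products of ultra-log-concave polynomials are ultra-log-concave \cite[Theorem 2]{Li}, and the exponential is a limit of such polynomials. So the main terms $e_j$ above satisfy $k\,e_k^2\ge(k+1)\,e_{k-1}e_{k+1}$. Since $e_j\ge N^j/j!$, the errors are negligible. This proves Proposition~\ref{prop:high} and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AM} P.~Aluffi, M.~Marcolli, \emph{Feynman motives of banana graphs}, Commun. Number Theory Phys. 3 (2009), 1--57.

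\bibitem{AMQ} P.~Aluffi, M.~Marcolli, W.~Qaisar, \emph{Motives of melonic graphs}, Ann. Inst. Henri Poincar\'e D 10 (2023), 503--554.

\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan, C.~Vinzant, \emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids}, arXiv:1811.01600.

\bibitem{Bo} R.~Boppana, \emph{Amplification of probabilistic Boolean formulas}, Proc. 26th IEEE Symposium on Foundations of Computer Science (1985), 20--29.

\bibitem{BH} P.~Br\"and\'en, J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020), 821--891.

\bibitem{Ch} S.~Chen, \emph{Log-concavity of the Grothendieck classes of banana graphs and clasped necklaces}, arXiv:2503.16296.

\bibitem{CK} J.~Choi, Y.-H.~Kiem, \emph{Asymptotic distributions of the Betti and Hodge numbers of $\overline{\mathcal M}_{g,n}$}, arXiv:2610.38161.

\bibitem{Li} T.~Liggett, \emph{Ultra logconcave sequences and negative dependence}, J. Combin. Theory Ser. A 79 (1997), 315--325.

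\bibitem{OR} A.~Odlyzko, L.~B.~Richmond, \emph{On the unimodality of high convolutions of discrete distributions}, Ann. Probab. 13 (1985), 299--306.

\bibitem{St} R.~Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. 576 (1989), 500--535.

\bibitem{Ste} J.~Stembridge, \emph{Counting points on varieties over finite fields related to a conjecture of Kontsevich}, Ann. Comb. 2 (1998), 365--385.

\end{thebibliography}

\end{document}
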